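\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.09in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{\mathbf{e}}

\title[Equidistribution along arbitrary hypersurfaces]{Equidistribution of toral eigenfunctions along arbitrary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
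We characterize the hypersurfaces of the flat torus $\IT^d$ along which almost all elements of every orthonormal eigenbasis equidistribute. A Lipschitz hypersurface has this property if and only if it meets every rational hyperplane in a null set. For $d\geq5$, and for $d=4$ under a congruence condition, equidistribution then takes place inside each individual eigenspace. For hypersurfaces with nonvanishing principal curvatures and $d\geq 5$, we prove that the quantum variance on every eigenspace is $O(\log\lambda/\lambda)$. This is optimal, and was known only on average over the spectrum. We also extend the characterization to measures of dimension at least $d(d-2)/(d-1)$, and show that this exponent is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $d\geq2$, and let $\Sigma$ be a hypersurface with induced measure $\sigma$. By a theorem of Burq, G\'erard and Tzvetkov~\cite{BGT07}, a normalized Laplace eigenfunction $\psi$ of frequency $\lambda$ satisfies $\|\psi\|_{L^2(\Sigma)}\lesssim\lambda^{1/4}$. Typical eigenfunctions may behave much better. When the geodesic flow is ergodic and $\Sigma$ satisfies an asymmetry condition, the Quantum Ergodic Restriction theorems of Toth--Zelditch~\cite{ToZe13} and Dyatlov--Zworski~\cite{DyZw13} show that $|\psi_j|^2\sigma$ converges to a multiple of $\sigma$ along a density one subsequence of any eigenbasis.

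On the flat torus, Bourgain and Rudnick~\cite{BoRu12} conjectured that $\|\psi\|_{L^2(\Sigma)}$ is bounded above when $\Sigma$ is real analytic, and also bounded below at high frequency when its curvature does not vanish. They proved both bounds for curved $\Sigma$ when $d=2,3$. After work of Demeter~\cite{De26}, the upper bound for curved hypersurfaces was recently obtained in all dimensions by Gao, Zhang and Zhang~\cite{GZZ26}. Analogous inequalities for general measures are studied in~\cite{BGSZ25}. These bounds do not give equidistribution.

Equidistribution along $\Sigma$ was established by Hezari and Rivi\`ere, building on~\cite{MaRu12,LeRu17}. Their main theorem~\cite[Th.~2.1]{HeRi18} states that, if $\Sigma$ is smooth and \emph{all} its principal curvatures are nonzero, then for smooth $a$ and any orthonormal eigenbasis,
\begin{equation}\label{e:HR}
\frac1{N(\lambda)}\sum_{j:\lambda_j\leq\lambda}\left|\int_\Sigma a|\psi_j|^2d\sigma-\int_\Sigma a\,d\sigma\right|^2\lesssim\frac{(\log\lambda)^2}{\lambda},
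\end{equation}
where $N(\lambda)$ is the number of terms. One logarithm can be dropped when $d\geq3$. As far as we know, this has remained the best result on the question.

We strengthen it in three ways. First, we replace the curvature hypothesis by a condition which is necessary and sufficient for equidistribution. Second, we remove the average over the eigenvalues. Third, we show that the rate~\eqref{e:HR} needs only one nonzero principal curvature, and that it is optimal. We also find the exact dimension down to which our criterion holds for singular measures.

\section{Statement of the main results}

We write $\IT^d=\IR^d/\IZ^d$, $e(t)=e^{2\pi it}$ and $\be_k(x)=e(k\cdot x)$. The letters $(\psi_j)_{j\ge1}$ stand for an orthonormal basis with $-\Delta\psi_j=4\pi^2\lambda_j^2\psi_j$ and $\lambda_j$ nondecreasing. Set
$$\cE_\lambda=\{k\in\IZ^d:|k|=\lambda\},\qquad r_d(\lambda)=\#\cE_\lambda,\qquad N(\lambda)=\#\{k\in\IZ^d:|k|\leq\lambda\}.$$
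For a finite real measure $\mu$, we consider the variance over a long interval and, when $r_d(\lambda)>0$, over one eigenspace:
\begin{align*}
V(\mu,\lambda)&=\sup\frac1{N(\lambda)}\sum_{j:\lambda_j\leq\lambda}\Big|\int|\psi_j|^2d\mu-\mu(\IT^d)\Big|^2,\\
v(\mu,\lambda)&=\sup\frac1{r_d(\lambda)}\sum_{j:\lambda_j=\lambda}\Big|\int|\psi_j|^2d\mu-\mu(\IT^d)\Big|^2.
\end{align*}
Both suprema are over all orthonormal eigenbases, so $V$ is a weighted mean of values of $v$. Test functions are real valued, and $\lambda\geq2$. Implied constants may depend on $d$, on the measure, on the test function and on $\eps>0$.

A positive measure $\mu$ has the \emph{equidistribution property} if every orthonormal eigenbasis admits a density one set $S\subset\mathbb N$ such that
$$\forall a\in\mathcal C^0(\IT^d),\qquad\lim_{j\to\infty,\ j\in S}\int a|\psi_j|^2d\mu=\int a\,d\mu.$$
A \emph{rational hyperplane} is a set $\{x\in\IT^d:p\cdot x=c \bmod 1\}$, where $p\in\IZ^d$ is primitive and $c\in\IR$.

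\subsection{Equidistribution along hypersurfaces}

The following is our main result.

\begin{theo}\label{t:main}
Let $d\geq2$, and let $\Sigma\subset\IT^d$ be a compact Lipschitz hypersurface with surface measure $\sigma$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\sigma(H)=0$ for every rational hyperplane $H$;
\item[(b)] $V(a\sigma,\lambda)\to0$ as $\lambda\to\infty$, for every $a\in\mathcal C^0(\IT^d)$;
\item[(c)] $\sigma$ has the equidistribution property.
\end{enumerate}
If $d\geq4$, they are also equivalent to:
\begin{enumerate}
\item[(d)] $v(a\sigma,\lambda)\to0$ for every $a\in\mathcal C^0(\IT^d)$, as $\lambda^2\to\infty$ through the integers (not divisible by $4$ if $d=4$).
\end{enumerate}
\end{theo}

The theorem covers, for instance, polyhedra whose faces have irrational normals. For these $\hat\sigma$ need not tend to zero, while the proof of~\eqref{e:HR} rests on its decay. The congruence condition for $d=4$ excludes the eigenvalues $4^j$, whose multiplicity is bounded.

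In dimension $2$, (a) does not imply (d), even along eigenvalues with $r_2(\lambda)\to\infty$; see paragraph~\ref{ss:liouville}. In dimension $3$, we have not been able to decide whether it does along such eigenvalues. The next theorem settles this case for hypersurfaces of finite type.

\subsection{Quantum variance on individual eigenspaces}

In the next two theorems, $\Sigma$ is a smooth compact embedded hypersurface without boundary, and $a\in\mathcal C^\infty(\IT^d)$. Recall that $\Sigma$ has \emph{finite type} if it has contact of finite order with each of its tangent hyperplanes.

\begin{theo}\label{t:individual}
The following bounds hold for every $\lambda$ with $r_d(\lambda)>0$.
\begin{enumerate}
\item[(i)] If no principal curvature of $\Sigma$ vanishes, then
$$v(a\sigma,\lambda)\lesssim\frac{\log\lambda}{\lambda}\quad(d\geq5),\qquad\quad v(a\sigma,\lambda)\lesssim r_d(\lambda)^{-\frac1{d-2}+\eps}\quad(d=3,4).$$
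\item[(ii)] If $d\geq2$ and $\Sigma$ has finite type, there is $\delta=\delta(\Sigma)>0$ such that $v(a\sigma,\lambda)\lesssim r_d(\lambda)^{-\delta}$.
\end{enumerate}
\end{theo}

Thus, for $d\geq5$, the estimate~\eqref{e:HR} holds on each eigenspace separately. Part (ii) applies in every dimension to any closed real analytic hypersurface none of whose components is a rational hyperplane.

These bounds bear on the Bourgain--Rudnick conjecture. If $v(\sigma,\lambda)\leq\eta^3$, then the proof of~\eqref{e:identity} below and Chebyshev's inequality give a subspace of the eigenspace, of codimension at most $\eta\, r_d(\lambda)$, in which \emph{every} normalized $\psi$ satisfies $\big|\|\psi\|_{L^2(\Sigma)}^2-\sigma(\Sigma)\big|\leq\eta$. We prove nothing about the remaining eigenfunctions.

\subsection{The optimal rate over long intervals}

\begin{theo}\label{t:rate}
Let $d\geq2$.
\begin{enumerate}
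\item[(i)] If at least one principal curvature is nonzero at each point of $\Sigma$, then $V(a\sigma,\lambda)\lesssim(\log\lambda)^2/\lambda$. If at least two are nonzero at each point, then $V(a\sigma,\lambda)\lesssim\log\lambda/\lambda$.
\item[(ii)] For every $\Sigma$ and every $a\geq0$ not identically zero on $\Sigma$, one has $V(a\sigma,\lambda)\gtrsim\log\lambda/\lambda$ for large $\lambda$. For the cylinder $\{x_1^2+x_2^2=1/16\}$, one has $V(\sigma,\lambda)\gtrsim(\log\lambda)^2/\lambda$ for large $\lambda$.
\end{enumerate}
\end{theo}

Both bounds in (i) are therefore optimal, and so is the bound for $d\geq5$ in Theorem~\ref{t:individual}(i). The last nonzero curvature cannot be dispensed with; see Remark~\ref{r:cubic}.

\subsection{Equidistribution against singular measures}

It is shown in~\cite[Cor.~2.7]{HeRi18} that $\mu$ has the equidistribution property if $|\hat\mu(n)|^2\lesssim|n|^{-\alpha}$ with $\alpha>d-2$. When $d\geq 3$, replacing Fourier decay by a bound on the mass of balls leads to a threshold larger than $d-2$. Put
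$$s_d=\frac{d(d-2)}{d-1}=d-1-\frac1{d-1}\qquad(d\geq3),$$
and let $s_2$ denote an arbitrary number in $(0,1]$.

\begin{theo}\label{t:measure}
\begin{enumerate}
\item[(i)] Let $d\ge2$, and let $\mu$ be a positive measure such that $\mu(B(x,r))\lesssim r^{s_d}$ for all $x$ and $r$. If $\mu$ charges no rational hyperplane, then $V(a\mu,\lambda)\to0$ for every $a\in\mathcal C^0(\IT^d)$.
\item[(ii)] Let $d\geq3$, and let $g\geq1$ satisfy $g(r)\to\infty$ as $r\to0$. There is a probability measure $\mu$ with $\mu(B(x,r))\lesssim g(r)r^{s_d}$ which charges no rational hyperplane and does not have the equidistribution property.
\end{enumerate}
\end{theo}

\begin{coro}\label{c:measure}
Let $\mu$ be a finite positive measure that vanishes on the sets of zero $s_d$-dimensional Hausdorff measure. Then $\mu$ has the equidistribution property if and only if it charges no rational hyperplane.
\end{coro}

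Section~\ref{s:long} treats long intervals. Its starting point is the variance inequality of~\cite{HeRi18}, and the main new step is Proposition~\ref{p:key}. Sections~\ref{s:individual} and~\ref{s:low} treat individual eigenspaces.

\section{Proof of the variance estimates over long intervals}\label{s:long}

\subsection{Estimating the variance}

Put $w(n)=|\hat\mu(n)|^2$ and $\rho_\lambda(n)=\#\{k\in\cE_\lambda:k+n\in\cE_\lambda\}$. Consider the Hermitian form $\int|\psi|^2d\mu-\mu(\IT^d)\|\psi\|^2$ on an eigenspace. In the basis $(\be_k)$, its diagonal vanishes and its other entries are the $\hat\mu(k-l)$. In any orthonormal basis, the sum of the squares of the diagonal entries is at most the squared Hilbert--Schmidt norm. Equality holds in a basis that diagonalizes the form. Hence
\begin{equation}\label{e:identity}
r_d(\lambda)\,v(\mu,\lambda)=\sum_{k\neq l\in\cE_\lambda}w(k-l)=\sum_{n\neq0}w(n)\rho_\lambda(n).
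\end{equation}
The inequality $\leq$ is from~\cite[\S3.1]{HeRi18}. Note that $v^{1/2}$ and $V^{1/2}$ are seminorms in $\mu$. In proving upper bounds we may thus assume $a\geq0$, and we then write $\mu$ for $a\mu$ or $a\sigma$.

From now on $\mu$ is positive, and $\nu$ is the image of $\mu\otimes\mu$ under $(x,y)\mapsto x-y$. Then $\hat\nu=w$. We write $\|\cdot\|$ for the distance to the integer lattice.

\begin{lemm}\label{l:fejer}
If $\nu'$ is a finite positive measure on $\IT^j$ with nonnegative Fourier coefficients, then for $R\geq1$,
$$\sum_{|n|\leq R}\hat\nu'(n)\asymp R^j\,\nu'(\|z\|\leq1/R).$$
\end{lemm}

\begin{proof}
Fix a nonzero smooth even function $\chi\geq0$, supported in $B(0,1/10)$, with $\hat\chi\geq0$. Then $\hat\chi\gtrsim1$ on the unit ball. By Poisson summation,
$$\sum_n\hat\chi(n/R)\hat\nu'(n)=R^j\int\sum_{b\in\IZ^j}\chi(R(z+b))\,d\nu'(z).$$
This gives the upper bound. Exchanging $\chi$ and $\hat\chi$ gives the lower bound.
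\end{proof}

Applied to the image of $\nu$ under $z\mapsto p\cdot z$, the lemma gives
\begin{equation}\label{e:line}
\sum_{|m|\leq M}w(mp)\asymp M\,\nu(\|p\cdot z\|\leq1/M)\qquad(p\in\IZ^d,\ M\geq1).
\end{equation}
If $\mu(B(x,r))\lesssim r^s$, it also gives
\begin{equation}\label{e:W}
W(R):=\sum_{|n|\leq R}w(n)\lesssim R^{d-s}.
\end{equation}
Next, let $n,n'\in\IZ^d$ be linearly independent and of length at most $K$, and let $0<\delta\leq1/2$. Using the map $z\mapsto(n\cdot z,n'\cdot z)$, we get
\begin{equation}\label{e:codim2}
\nu(\|n\cdot z\|\leq\delta,\ \|n'\cdot z\|\leq\delta)\lesssim\delta^2W(2K/\delta)\lesssim K^{d-s}\delta^{s-d+2}.
\end{equation}
Finally, if $\mu$ charges no rational hyperplane, then $\nu(\|n\cdot z\|=0)=0$ for $n\neq0$, by Fubini's theorem. So for each fixed $n\neq0$,
\begin{equation}\label{e:wiener}
\lim_{\delta\to0}\nu(\|n\cdot z\|\leq\delta)=0.
\end{equation}

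\subsection{Counting lattice points}

If a lattice $\Gamma$ has successive minima $\fm_1\leq\fm_2\leq\cdots$ for some norm, then
\begin{equation}\label{e:minima}
\#\{\xi\in\Gamma:|\xi|\leq t\}\asymp\prod_i(1+t/\fm_i),
\end{equation}
with constants depending only on the rank; see~\cite{He02}. For primitive $p$, the lattice $\Gamma_p=\IZ^d\cap p^\perp$ has covolume $|p|$. Its Euclidean minima are at least $1$ and have product $\asymp|p|$, so each is $O(|p|)$.

Write $\hat n=n/\gcd(n)$. The set of $k$ with $|k|=|k+n|$ is empty or a coset of $\Gamma_{\hat n}$. For the vector $2n$, it is $-n+\Gamma_{\hat n}$. Summing~\eqref{e:identity} over the eigenvalues and using~\eqref{e:minima}, we obtain
\begin{equation}\label{e:two-sided}
\frac1\lambda\sum_{0<|n|\leq\lambda/2}\frac{w(2n)}{|\hat n|}\lesssim V(\mu,\lambda)\lesssim T(2\lambda),\qquad\text{where}\quad T(\lambda):=\frac1\lambda\sum_{0<|n|\leq\lambda}\frac{w(n)}{|\hat n|}.
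\end{equation}
The upper bound is~\cite[Th.~2.4]{HeRi18}, and the count behind it is~\cite[Lemma~2.3]{LeRu17}.

\subsection{Proof of Theorem~\ref{t:rate}}

By a partition of unity, we may assume that $a$ is supported near a point where exactly $\kappa\geq1$ principal curvatures are nonzero. A symmetric matrix of rank $\kappa$ has a nonzero principal minor of order $\kappa$. After permuting the coordinates, $\Sigma$ is therefore locally a graph $x_d=\phi(y,u)$, with $(y,u)\in\IR^\kappa\times\IR^{d-1-\kappa}$ and $\det\partial_y^2\phi\neq0$.

Write $n=(n_y,n_u,n_d)$ and $n^*=(n_y,n_d)$. For a smooth cutoff $b$, the number $\widehat{a\sigma}(n)$ is the $n_u$-th Fourier coefficient of
$$u\longmapsto\int b(y,u)\,e\big(-n_y\cdot y-n_d\phi(y,u)\big)\,dy.$$
By stationary phase, this function is $O(|n^*|^{-\kappa/2})$ uniformly in $u$. Parseval's identity gives $\sum_{n_u}w(n)\lesssim|n^*|^{-\kappa}$ for $n^*\neq0$. When $n^*=0$, $w(n)$ decays rapidly in $n_u$. As $n^*$ ranges over $\IZ^{\kappa+1}$, it follows that
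$$\sum_{0<|p|\leq P}w(mp)\lesssim P\,m^{-\kappa}\qquad(m,P\geq1).$$
Writing $n=m\hat n$ and summing dyadically in $|\hat n|$, we get $\lambda T(\lambda)\lesssim\log\lambda\sum_{m\leq\lambda}m^{-\kappa}$. This proves (i).

For (ii), we have $\nu(\|2z\|\leq1/R)\gtrsim R^{1-d}$. By Lemma~\ref{l:fejer}, $\sum_{|n|\leq R}w(2n)\gtrsim R$. Since $|\hat n|\leq|n|$, partial summation in~\eqref{e:two-sided} gives the first lower bound.

For the cylinder and $n\in\IZ^2\times\{0\}$, one has $w(2n)=cJ_0(\pi|n|)^2$ with $c>0$. Recall that
$$J_0(x)^2=\frac{1+\sin2x}{\pi x}+O(x^{-2}),$$
and that the sums $\sum_{m\leq M}m^{-1}\sin mt$ are uniformly bounded. For large $\lambda$, each primitive $p\in\IZ^2\times\{0\}$ with $|p|\leq\sqrt\lambda$ thus contributes $\gtrsim\lambda^{-1}|p|^{-2}\log\lambda$ to the left side of~\eqref{e:two-sided}. Summing over $p$ concludes the proof.\qed

\begin{rema}\label{r:cubic}
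Suppose that $\Sigma$ contains a piece of $\{x_d=x_1^3\}$ around the origin, and let $a$ be a bump function there. Then $w(0,\dots,0,m)\asymp m^{-2/3}$ for large $m$. By~\eqref{e:two-sided}, $V(a\sigma,\lambda)\gtrsim\lambda^{-2/3}$.
\end{rema}

\subsection{Proof of Theorem~\ref{t:measure}(i)}

For $z\in\IR^d$, consider on $\IZ^d\times\IZ$ the norm
$$|(p,b)|_z=\max(|p|,\lambda|p\cdot z-b|).$$
Its successive minima $1\leq\fm_1\leq\dots\leq\fm_{d+1}$ depend only on $z$ modulo $\IZ^d$. Set
$$L(\lambda)=\int\Big(\frac1{\fm_1^2}+\frac{\log\lambda}{\fm_1\fm_2}\Big)d\nu(z).$$

\begin{prop}\label{p:key}
There is $c>0$ such that, for $1\leq P\leq c\lambda$,
$$T(\lambda)\lesssim L(\lambda)+\frac1{P^2}+\frac{P^{d-1}}\lambda+\frac1\lambda\sum_{|n|\leq\lambda,\ |\hat n|>P}\frac{w(n)}{|\hat n|}.$$
\end{prop}

\begin{proof}
Let $T_P$ be the part of $T=T(\lambda)$ where $|\hat n|\leq P$. If $p$ is primitive and $\|p\cdot z\|\leq|p|/\lambda$, there is a primitive $\xi=(p,b)$ with $|\xi|_z=|p|$. So~\eqref{e:line} gives
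$$T_P\lesssim\sum_{\substack{p\text{ primitive}\\|p|\leq P}}\frac{\nu(\|p\cdot z\|\leq|p|/\lambda)}{|p|^2}\leq\int\sum_{\substack{\xi\text{ primitive}\\|\xi|_z\leq P}}\frac{1}{|\xi|_z^{2}}\,d\nu(z).$$
Let $C_z(t)$ be the number of lattice vectors with $|\xi|_z\leq t$, and let $P\leq P'\leq\lambda/4$. We split the inner sum into three ranges and use~\eqref{e:minima}.
\begin{itemize}
\item At most two primitive vectors have $|\xi|_z<\fm_2$. They contribute at most $2\fm_1^{-2}$.
\item For $\fm_2\leq t<\fm_3$, one has $C_z(t)\lesssim t^2/(\fm_1\fm_2)$. This range contributes $O(\log\lambda/(\fm_1\fm_2))$.
\item For $\fm_3\leq t\leq P'$, one has $C_z(t)\lesssim(t/P')^3C_z(P')$. This range contributes $O(PP'^{-3}C_z(P'))$.
\end{itemize}
Since $P'\leq\lambda/4$, a vector counted by $C_z(P')$ is determined by $p$. Using~\eqref{e:line} again,
$$\int C_z(P')\,d\nu\lesssim1+\frac{P'}\lambda\sum_{0<|p|\leq P'}\ \sum_{|m|\leq\lambda/P'}w(mp)\lesssim1+\frac{P'^{\,d+1}}\lambda+P'^2T.$$
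The middle term on the right comes from $m=0$. For the last one, note that a vector $n\neq0$ can be written as $mp$ with $|p|\leq P'$ in at most $2P'/|\hat n|$ ways. Altogether,
$$T_P\leq C_0\Big(L(\lambda)+\frac1{P^2}+\frac{P'^{\,d-1}}\lambda+\frac P{P'}\,T\Big)$$
for some constant $C_0\geq1$. Take $P'=2C_0P$, add $T-T_P$ to both sides, and absorb $T/2$.
\end{proof}

Now let $\mu$ be as in Theorem~\ref{t:measure}(i), and write $s=s_d$. We first check that $L(\lambda)\to0$. If $\fm_1\leq K<\lambda$, then $\|p\cdot z\|\leq K/\lambda$ for some $p$ with $0<|p|\leq K$. By~\eqref{e:wiener}, $\fm_1\to\infty$ in $\nu$-measure. Hence $\int\fm_1^{-2}d\nu\to0$.

For the second term of $L(\lambda)$, put $K=(\log\lambda)^2$. The set where $\fm_1\fm_2>K$ contributes $O(1/\log\lambda)$. Elsewhere, there are two independent vectors $(p,b)$ and $(p',b')$ of norm at most $K$. Then $p$ and $p'$ are independent too. Indeed, a relation $ip+i'p'=0$ with integers $|i|,|i'|\leq K$ would give $|ib+i'b'|\leq2K^2/\lambda<1$, and so $ib+i'b'=0$. By~\eqref{e:codim2}, the set where $\fm_1\fm_2\leq K$ has measure $O(K^{3d}(K/\lambda)^{s-d+2})$. Since $s>d-2$, we conclude that $L(\lambda)\to0$.

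If $d=2$, take $P=\lambda^{1-s/2}$ in Proposition~\ref{p:key}. The last term there is at most $W(\lambda)/(\lambda P)\lesssim\lambda^{-s/2}$, so $T(\lambda)\to0$.

If $d\geq3$, put $P_0=\lambda^{1/(d-1)}$, so that $\lambda^{d-s}=\lambda P_0$. Fix a large $K$ and take $P=P_0/K$. By~\eqref{e:W}, the vectors with $|\hat n|>KP_0$ or $|n|<\lambda/K^2$ contribute $O(1/K)$ to the last term of Proposition~\ref{p:key}. Also $P^{d-1}/\lambda\leq1/K$. The next lemma therefore gives $\limsup T(\lambda)\lesssim1/K$, which proves Theorem~\ref{t:measure}(i).

\begin{lemm}
Fix $K$, and let $\cN=\{n:\lambda/K^2\leq|n|\leq\lambda,\ P_0/K\leq|\hat n|\leq KP_0\}$. Then $\sum_{n\in\cN}w(n)=o(\lambda^{d-s})$.
\end{lemm}

\begin{proof}
By the triangle inequality in $\ell^2(\cN)$, we may treat the absolutely continuous and singular parts of $\mu$ separately. If $\mu$ is absolutely continuous, then Lemma~\ref{l:fejer} gives
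$$\lambda^{s-d}W(\lambda)\lesssim\int\lambda^s\mu(B(x,1/\lambda))\,d\mu(x).$$
This tends to $0$ by Lebesgue differentiation and dominated convergence, since $s<d$.

Let $\mu$ be singular, and fix an integer $R$. Suppose that $n\neq n'$ belong to $\cN$ and that $|n-n'|\leq R$. For large $\lambda$ they are not parallel, because $|\hat n|>R$. Consequently
$$1\leq|\hat n\wedge\hat n'|\leq K^4RP_0^2/\lambda.$$
If $d\geq4$, this is impossible for large $\lambda$. If $d=3$, it forces $n\in h^\perp$ for some $h\in\IZ^3$ with $0<|h|\leq K^4R$.

These finitely many planes are negligible. Indeed, when $d=3$ the elements of $\cN$ are of the form $mp$, with $p$ primitive and $m,|p|\leq KP_0$. Let $M=P_0^{1/3}$. By~\eqref{e:line},
$$\sum_{|m|\leq KP_0}w(mp)\lesssim_K\frac{P_0}M\sum_{|m|\leq M}w(mp).$$
Summing over the $O_K(P_0^2)$ vectors $p$ in $h^\perp$ gives
$$\sum_{n\in\cN\cap h^\perp}w(n)\lesssim_K\frac{P_0}M\big(P_0^2+W(KMP_0)\big)\lesssim_KP_0^{8/3}=o(\lambda^{3/2}).$$

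It remains to bound the sum over an $R$-separated set $\cN'\subset B(0,\lambda)$. Cut $[0,1)^d$ into cubes $Q$ of side $1/R$. With $\chi$ as in Lemma~\ref{l:fejer}, put $F_Q=\mu|_Q*\lambda^d\chi(\lambda\,\cdot)$. This function is supported in a cube of side $2/R$, and
$$\|F_Q\|_2^2\leq\|F_Q\|_\infty\|F_Q\|_1\lesssim\lambda^{d-s}\mu(Q).$$
The Plancherel--P\'olya (large sieve) inequality gives $\sum_{\cN'}|\hat F_Q|^2\lesssim R^{-d}\|F_Q\|_2^2$. Hence
$$\Big(\lambda^{s-d}\sum_{n\in\cN'}w(n)\Big)^{1/2}\lesssim\sum_Q\big(|Q|\,\mu(Q)\big)^{1/2}.$$
The right side tends to $0$ as $R\to\infty$. To see this, take a compact Lebesgue null set carrying most of $\mu$. Then apply Cauchy--Schwarz separately to the cubes that meet it and to the others.
\end{proof}

\subsection{Rational hyperplanes and density one subsequences}\label{ss:necessity}

Suppose that a finite positive measure $\mu$ charges $H=\{p\cdot x=c\}$. Let $k\in\IZ^d$ be such that $k\cdot p$ is a positive multiple of $|p|^2$, and put $m=2k\cdot p/|p|^2$. Then $|k-mp|=|k|$, and the eigenfunction
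$$\psi=2^{-1/2}\big(\be_k-e(mc)\be_{k-mp}\big)$$
vanishes on $H$. These functions are orthonormal, and they make up a positive proportion of any eigenbasis containing them.

Choose a continuous $0\leq a\leq1$, equal to $1$ on $H$, with $\int_{\IT^d\setminus H}a\,d\mu\leq\mu(H)/4$. Then $\int a|\psi|^2d\mu\leq\mu(H)/2$, whereas $\int a\,d\mu\geq\mu(H)$. So the equidistribution property fails, and neither $V(a\mu,\lambda)$ nor $v(a\mu,\lambda)$ tends to $0$.

When $d=4$, a positive proportion of these $k$ satisfy $4\nmid|k|^2$. Indeed, $\Gamma_p$ has eight classes modulo $2$, and at most two of them give $4\mid|k|^2$. Thus each of (b), (c) and (d) implies (a) in Theorem~\ref{t:main}, and the condition in Corollary~\ref{c:measure} is necessary.

Conversely, let $\mu$ be as in Corollary~\ref{c:measure} and charge no rational hyperplane. Let
$$A_i=\{x:\mu(B(x,r))\leq ir^{s_d}\text{ for all }r>0\}.$$
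The set where the upper $s_d$-density of $\mu$ is infinite has zero $s_d$-dimensional Hausdorff measure~\cite[Th.~6.9]{Mat95}. Hence $\mu(\IT^d\setminus A_i)\to0$. Since $\sum_{\lambda_j\leq\lambda}|\psi_j|^2\equiv N(\lambda)$, we have
$$\frac1{N(\lambda)}\sum_{\lambda_j\leq\lambda}\Big|\int a|\psi_j|^2d\mu-\int a\,d\mu\Big|\leq V(a\mu|_{A_i},\lambda)^{1/2}+2\|a\|_\infty\,\mu(\IT^d\setminus A_i).$$
Theorem~\ref{t:measure}(i) applies to $\mu|_{A_i}$, so the left side tends to $0$. The usual diagonal extraction, over a countable dense family of test functions containing $1$, yields the equidistribution property. This proves Corollary~\ref{c:measure}.

Finally, $\sigma(B(x,r))\lesssim r^{d-1}$ and $d-1\geq s_d$. So (a) implies (b) and (c) in Theorem~\ref{t:main}.

\subsection{Proof of Theorem~\ref{t:measure}(ii)}

We adapt Falconer's lattice example for distance sets~\cite{Fa85}. Put $t=s_d/d=(d-2)/(d-1)$. For a large constant $A$ and a rapidly increasing sequence of odd primes $q_j$, set
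$$\Lambda_j=Aq_j^{1/t},\qquad\delta_j=(100d\Lambda_j)^{-1}.$$
Start from $F_0=[0,1]$. Obtain $F_j$ by keeping, inside each component of $F_{j-1}$, the same number (as large as possible) of intervals $[b/q_j,b/q_j+\delta_j]$ with $b\in\IZ$. Let $\mu_0$ be the probability measure on $\bigcap F_j$ that gives equal masses to the components of each $F_j$. Put $D_j=1/|F_j|$.

We take $q_j$ so large that $g\geq D_{j-1}^d$ on $(0,1/q_j]$, that $N(\Lambda_{j-1})\leq N(\Lambda_j)/4$, and that each component of $F_j$ has mass
$$D_j\delta_j\leq2D_{j-1}/q_j\lesssim D_{j-1}\delta_j^t.$$
For $j\geq2$, an interval of length $r\in[\delta_j,\delta_{j-1}]$ has mass $O(D_{j-1}(r+1/q_j))$. If $r\leq1/q_j$, this is $O(D_{j-1}r^t)$. Otherwise it is
$$\lesssim D_{j-1}\delta_{j-1}(r/\delta_{j-1})^t\lesssim D_{j-2}r^t.$$
In both cases the mass is $O(g(r)^{1/d}r^t)$. So $\mu=\mu_0^{\otimes d}$ satisfies the required bound. Since $\mu_0$ has no atom, $\mu$ charges no rational hyperplane.

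Sort the $k$ with $\Lambda_{j-1}<|k|\leq\Lambda_j$ into classes according to $|k|^2$ and $k\bmod q_j$. Each value of $|k|^2$ allows at most $2q_j^{d-1}$ residues. If $A$ is large, the number of classes is therefore at most
$$2(\Lambda_j^2+1)q_j^{d-1}\leq4A^{2-d}\Lambda_j^d\leq N(\Lambda_j)/4.$$
We can thus form at least $N(\Lambda_j)/4$ disjoint pairs $(k,l)$, each within one class. The eigenfunction $\psi=2^{-1/2}(\be_k-\be_l)$ vanishes on $q_j^{-1}\IZ^d$. On the support of $\mu$, it satisfies $|\psi|\leq4\pi\Lambda_j\sqrt d\,\delta_j\leq1/2$. In an eigenbasis containing all these functions, $\int|\psi_i|^2d\mu\leq1/4$ for a set of indices $i$ of positive upper density.\qed

\section{Proof of the variance estimates on individual eigenspaces}\label{s:individual}

We write $E=\lambda^2$, and $\ell$ denotes a prime. If $d=3$ and $4\mid E$, or if $d=4$ and $8\mid E$, then $\cE_\lambda=2\cE_{\lambda/2}$. In all other cases we call $\lambda$ \emph{reduced}. For reduced $\lambda$ with $\cE_\lambda\neq\emptyset$ and $d\geq3$, it is classical~\cite{Gr85} that
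\begin{equation}\label{e:rd}
\lambda^{d-2-\eps}\lesssim r_d(\lambda)\lesssim\lambda^{d-2+\eps},\qquad\text{and}\qquad r_d(\lambda)\gtrsim\lambda^{d-2}\ \text{ if }d\geq4.
\end{equation}
For $d=3$, the lower bound is Siegel's and is ineffective.

\subsection{Proof of Theorem~\ref{t:individual}(i)}

By Littman's theorem~\cite{Li63}, $w(n)\lesssim|n|^{1-d}$. In view of~\eqref{e:identity}, we have to bound
$$I(\lambda)=\sum_{k\neq l\in\cE_\lambda}|k-l|^{1-d}.$$
Riesz energies of this kind are studied in~\cite{BRS17} for $d=3$. Siegel's formula is used for related counts in~\cite{BoDe15}.

\subsubsection*{The case $d\geq5$}
Let $\mathsf B$ be a positive definite integral symmetric $2\times2$ matrix, of determinant $D$. Let $A(\mathsf B)$ be the number of integral $d\times2$ matrices $X$ with ${}^tXX=\mathsf B$. Let $A^*(\mathsf B)$ count the primitive ones, that is, those of rank $2$ modulo every prime.

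Siegel's formula for primitive representations~\cite{Si35},~\cite[Ch.~6]{Ki93} evaluates a weighted mean of the numbers $A^*$ over the genus of $\IZ^d$. The weights are positive and depend only on $d$, so it implies
$$A^*(\mathsf B)\lesssim D^{\frac{d-3}2}\prod_\ell\alpha_\ell,\qquad\alpha_\ell=\lim_{j\to\infty}\frac{\#\{X\bmod\ell^j:\operatorname{rank}(X\bmod\ell)=2,\ {}^tXX\equiv\mathsf B\}}{\ell^{j(2d-3)}}.$$
By Hensel's lemma, $\alpha_2=O(1)$, and for odd $\ell$ the limit is attained at $j=1$.

For odd $\ell$, diagonalize $\mathsf B$ modulo $\ell$, placing a nonzero entry first if there is one, and choose the two columns of $X$ in turn. A nondegenerate form in $i$ variables over $\mathbb F_\ell$ takes each value $\ell^{i-1}(1+O(\ell^{-1}))$ times if $i\geq3$. The error improves to $O(\ell^{-2})$ if $i\geq5$, or if $i=4$ and the value is nonzero. The second column lies in the orthogonal complement of the first. This space is nondegenerate of dimension $d-1$, unless $\mathsf B\equiv0$. In that case it has a radical of dimension $1$ and a nondegenerate quotient of dimension $d-2$. Therefore $\alpha_\ell\leq1+C\ell^{-2}$ if $\ell\nmid D$, and $\alpha_\ell\leq1+C\ell^{-1}$ in all cases.

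Any solution factors as $X=X^*G$, where $X^*$ is primitive, $G$ is integral, and $h=|\det G|$ satisfies $h^2\mid D$. Modulo $GL_2(\IZ)$, there are $\sum_{i\mid h}i$ matrices $G$ for each $h$. The Gram matrix of $X^*$ has determinant $D/h^2$, which gives a factor $h^{3-d}\leq h^{-2}$. Summing over $G$ and enlarging $C$, we find
$$A(\mathsf B)\lesssim D^{\frac{d-3}2}f(D),\qquad f(D)=\prod_{\ell\mid D}\Big(1+\frac C\ell\Big).$$
The pairs in $\cE_\lambda$ with $|k-l|^2=m<4E$ share a Gram matrix of determinant $m(4E-m)/4$. Antipodal pairs contribute $O(1)$ to $I(\lambda)$. Hence
$$I(\lambda)\lesssim1+\lambda^{d-3}\sum_{0<m<4E}\frac{f(m)^2+f(4E-m)^2}m.$$

An integer $n\leq4E$ has $O(\log\lambda)$ prime factors, so those exceeding $\log\lambda$ change $f(n)$ by a bounded factor. Thus
$$f(n)^2\lesssim\sum_{h\mid n}\prod_{\ell\mid h}\frac{C'}\ell,$$
where $h$ is squarefree and has no prime factor above $\log\lambda$. It follows that the sum of $f^2$ over a subinterval of $[1,4E]$ of length $Y$ is $O(Y+(\log\log\lambda)^{C'})$. A dyadic decomposition in $m$ now gives $I(\lambda)\lesssim\lambda^{d-3}\log\lambda$. We conclude by~\eqref{e:rd}.

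\subsubsection*{The cases $d=3,4$}
Halving the lattice points increases $I$, so we may assume that $\lambda$ is reduced. By~\eqref{e:rd}, it suffices to prove that for $1\leq R\leq2\lambda$,
\begin{equation}\label{e:pairs}
\#\{(k,l)\in\cE_\lambda^2:0<|k-l|\leq R\}\lesssim\lambda^{d-3+\eps}R^{d-1}.
\end{equation}
By symmetry, assume that $k_1\neq l_1$. If $d=4$, fix $k_4$ and $l_4$, which can be done in $O(\lambda R)$ ways. The vectors $k',l'\in\IZ^3$ formed by the first three coordinates then have prescribed lengths. If they are linearly dependent, then $k'-l'$ lies on one of two spheres of radius at most $R$, and it determines them up to two choices. This gives $O(R^2)$ pairs.

If they are independent, then $m=|k'-l'|^2$ determines the binary form $|xk'+yl'|^2$. By~\cite[Prop.~3.4]{ELMV12}, this form arises from $O(\lambda^\eps h)$ pairs, where $h^2$ is the largest square dividing its three coefficients. As $h^2$ divides both $m$ and $|k'|^2$, summing over $m\leq R^2$ gives
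$$\lesssim\lambda^\eps\sum_{h^2\mid\,|k'|^2}h\cdot\frac{R^2}{h^2}\lesssim\lambda^{2\eps}R^2$$
pairs. This proves~\eqref{e:pairs}.\qed

\subsection{Exponential sums on spheres}

In this paragraph and the next, $d\geq4$, and $4\nmid E$ if $d=4$. Put $\Theta(y)=r_d(\lambda)^{-1}\sum_{k\in\cE_\lambda}e(k\cdot y)$.

\begin{lemm}\label{l:weyl}
There is $A=A(d)$ with the following property. If $0<\delta\leq1/2$ and $|\Theta(y)|\geq\delta$, then $\|qy\|\leq\delta^{-A}/\lambda$ for some integer $1\leq q\leq\delta^{-A}$.
\end{lemm}

\begin{proof}
If $\delta\leq C\lambda^{-1/10}$ for a fixed $C$, then $q=1$ works for $A$ large. So we assume that $\lambda$ and $\delta\lambda^{1/10}$ are large. Magyar's approximation formula~\cite[Lemma~1]{Ma07} (see also~\cite{Hu16}) states that for $d\geq4$, uniformly in $y$,
$$r_d(\lambda)\Theta(y)=\gamma_d\lambda^{d-2}\sum_{q\leq\lambda}\ \sum_{\xi\in q^{-1}\IZ^d}\cK(q,\xi)\,\Psi(q(y-\xi))\,\hat\varpi(\lambda(y-\xi))+O(\lambda^{\frac{d-1}2+\eps}).$$
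Here $\gamma_d>0$, and $\varpi$ is the uniform probability measure on the unit sphere. The cutoff $\Psi$ is supported in $[-\frac14,\frac14]^d$ and equals $1$ on $[-\frac18,\frac18]^d$. The coefficients are
$$\cK(q,\xi)=q^{-d}\sum_{b\in(\IZ/q)^*}\ \sum_{x\in(\IZ/q)^d}e\Big(\frac{b(|x|^2-E)}q+x\cdot\xi\Big).$$

By the Chinese remainder theorem, $\cK$ factors over the primes. The evaluation of Gauss sums gives $|\cK(q,\xi)|\leq2^{d/2}q^{1-d/2}$, and the factor $2^{d/2}$ can be omitted for odd $q$. For $d=4$ and odd $q$, Weil's bound for Kloosterman sums gives $|\cK(q,\xi)|\lesssim q^{-3/2+\eps}\gcd(q,E)^{1/2}$. Hence $\sum_qq^{9/20}\max_\xi|\cK(q,\xi)|\lesssim\lambda^\eps$ in all cases, and
$$\sum_{q>\lambda^{1/4}}\max_\xi|\cK(q,\xi)|\lesssim\lambda^{-1/10}.$$

The rational points with denominator at most $\lambda^{1/4}$ are $\lambda^{-1/2}$-separated. Those with $|y-\xi|\geq\frac12\lambda^{-1/2}$ contribute $O(\lambda^{-1/2})$ to the double sum, because $|\hat\varpi(\zeta)|\lesssim(1+|\zeta|)^{-3/2}$. Since $|\Theta(y)|\geq\delta$, there is exactly one other such point $\xi$. Let $q_0$ be its exact denominator. Then
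$$r_d(\lambda)\Theta(y)=\gamma_d\lambda^{d-2}\Big(\fS(\xi)\,\hat\varpi(\lambda(y-\xi))+O(\lambda^{-1/10})\Big),\qquad\fS(\xi)=\sum_{q:\,q_0\mid q}\cK(q,\xi).$$
Taking $y=0$ shows that $\fS(0)\asymp r_d(\lambda)\lambda^{2-d}\gtrsim1$.

We claim that $|\fS(\xi)|\lesssim q_0^{-1/2}\fS(0)$. For $d\geq5$, this follows from the Gauss sum bound. For $d=4$, the Euler factors of $\fS(\xi)$ and $\fS(0)$ coincide at the primes $\ell\nmid q_0$. If $\ell^j$ exactly divides $q_0$ with $j\geq1$, the factor of $\fS(\xi)$ has modulus at most $8\ell^{-j}$. The factor of $\fS(0)$ is at least $1-\sum_{i\geq1}\ell^{-i}\geq1/2$ for odd $\ell$. For $\ell=2$, it equals $1$ or $3/2$, because $4\nmid E$. So $|\fS(\xi)|/\fS(0)\leq q_0^{-1}\prod_{\ell\mid q_0}16$, and the claim follows.

We have shown that $\delta\lesssim q_0^{-1/2}(1+\lambda|y-\xi|)^{-3/2}$. The lemma follows with $q=q_0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:main}}

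It remains to show that (a) implies (d). We use only that $\mu=a\sigma$ charges no rational hyperplane and satisfies $\mu(B(x,r))\lesssim r^{d-1}$. In particular $W(R)\lesssim R$. Fix a small $\eta>0$, and split~\eqref{e:identity} at $|\hat n|=\lambda^\eta$.

\subsubsection*{Large primitive vectors}
We slice by planes, as in~\cite{BoRu12,HuZh21}. Let $|n|\leq2\lambda$, and take a Minkowski reduced basis of $\Gamma_{\hat n}$, with minima $\fm_i\lesssim\lambda$. The points counted by $\rho_\lambda(n)$ lie in $O(\prod_{i\geq3}\lambda/\fm_i)$ planes parallel to the first two basis vectors. A circle of radius at most $\lambda$ contains $O(\lambda^\eps)$ lattice points~\cite[Lemma~4]{HuZh21}. Since $\fm_1\fm_2\lesssim|\hat n|^{2/(d-1)}$, we get
\begin{equation}\label{e:slice}
\rho_\lambda(n)\lesssim\lambda^{d-3+\eps}|\hat n|^{-\frac{d-3}{d-1}}.
\end{equation}
This bound holds for all $d\geq3$ and all $\lambda$. For $d\geq4$, it shows that the terms with $|\hat n|>\lambda^\eta$ contribute $O(\lambda^{-\eta/3+\eps})$ to $v(\mu,\lambda)$.

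\subsubsection*{Small primitive vectors}
Let $p$ be primitive and $m\neq0$. For $k\in\cE_\lambda$, one has $k+mp\in\cE_\lambda$ exactly when $m=-2k\cdot p/|p|^2$. Therefore
$$\frac1{r_d(\lambda)}\sum_{m\neq0}w(mp)\rho_\lambda(mp)\leq\int\Phi_p(p\cdot z)\,d\nu(z),$$
where
$$\Phi_p(t)=\frac1{r_d(\lambda)}\sum_{\substack{k\in\cE_\lambda\\|p|^2\,\mid\,2k\cdot p}}e\Big(\frac{2t\,k\cdot p}{|p|^2}\Big)=\frac1{|p|^2}\sum_{j\bmod|p|^2}\Theta\Big(\frac{2(t+j)}{|p|^2}\,p\Big).$$

\begin{lemm}\label{l:inverse}
There is $A'=A'(d)$ with the following property. Suppose that $\lambda$ is large, $|p|\leq\lambda^{1/4}$, $0<\delta\leq1/2$ and $|\Phi_p(p\cdot z)|\geq\delta$. Then some nonzero integer multiple $n$ of $p$ satisfies $|n|\leq\delta^{-A'}$ and $\|n\cdot z\|\leq\delta^{-A'}/\lambda$.
\end{lemm}

\begin{proof}
Put $t=p\cdot z$ and $Q=(\delta/2)^{-A}$. If $Q>\lambda^{1/5}$, then $n=p$ works with $A'\geq10A$. So assume $Q\leq\lambda^{1/5}$.

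For at least $\delta|p|^2/2$ residues $j$, the corresponding value of $|\Theta|$ is at least $\delta/2$. There is $u\in\IZ^d$ with $u\cdot p=1$, and reducing it modulo $\Gamma_p$ gives $|u|\lesssim|p|$. Apply Lemma~\ref{l:weyl} and take the scalar product with $u$. For each of these $j$, we find $q\leq Q$ such that
\begin{equation}\label{e:j}
\Big\|\frac{2q(t+j)}{|p|^2}\Big\|\lesssim\frac{Q|p|}\lambda.
\end{equation}
The right side is $O(\lambda^{-1/20}|p|^{-2})$. So, for a given $q$, \eqref{e:j} determines $2qj$ modulo $|p|^2$, and it has at most $2q$ solutions $j$. Hence $\delta|p|^2/2\leq2Q^2$, which bounds $|p|$ by a power of $1/\delta$. Multiplying~\eqref{e:j} by $|p|^2$ gives $\|2qt\|\lesssim Q|p|^3/\lambda$. We take $n=2qp$.
\end{proof}

Let $F(z)=\sum|\Phi_p(p\cdot z)|$, where $p$ runs over the primitive vectors with $|p|\leq\lambda^\eta$, taken up to sign. We must show that $\int F\,d\nu\to0$. Put $\delta_0=\lambda^{-(d+1)\eta}$ and $K=\delta_0^{-A'}$. The terms smaller than $\delta_0$ add up to $O(\lambda^{-\eta})$.

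Let $Z$ be the set of $z$ for which at least two terms are $\geq\delta_0$. For such $z$, Lemma~\ref{l:inverse} provides independent vectors $n,n'$ of length at most $K$ with $\|n\cdot z\|,\|n'\cdot z\|\leq K/\lambda$. By~\eqref{e:codim2}, $\nu(Z)\lesssim K^{2d+2}/\lambda$. Since $F\lesssim\lambda^{d\eta}$, we have $\int_ZF\,d\nu\to0$ if $\eta$ is small enough.

Outside $Z$,
$$F(z)\leq\max_p|\Phi_p(p\cdot z)|+O(\lambda^{-\eta}).$$
This maximum is at most $1$. By Lemma~\ref{l:inverse} with $\delta$ fixed, together with~\eqref{e:wiener}, it tends to $0$ in $\nu$-measure. Hence $\int F\,d\nu\to0$, and Theorem~\ref{t:main} is proved.\qed

\subsection{Proof of Theorem~\ref{t:individual}(ii) for $d\geq4$}\label{ss:finite-type}

The following reductions are valid in every dimension. Since $\Sigma$ has finite type, $w(n)\lesssim|n|^{-\alpha}$ for some $\alpha\in(0,1)$; see~\cite[Ch.~VIII, \S3.2]{St93}. Write $\cE_\lambda=2^j\cE_{\lambda'}$ with $\lambda'$ reduced. In~\eqref{e:identity}, we replace $\lambda$ by $\lambda'$ and $w(n)$ by $w(2^jn)$. This preserves the decay of $w$.

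It also preserves the bound $W(R)\lesssim R$, uniformly in $j$. Indeed, $\Sigma$ is locally a graph over a coordinate hyperplane, and multiplication by $2^j$ preserves Lebesgue measure on $\IT^{d-1}$. So $\nu(\|2^jz\|\leq1/R)\lesssim R^{1-d}$, and Lemma~\ref{l:fejer} applies.

For $d\geq4$, split~\eqref{e:identity} at $|\hat n|=\lambda^\eta$. By~\eqref{e:slice} and~\eqref{e:rd},
$$v\lesssim\lambda^{-1+\eps}\Big(\lambda^{-\eta/3}W(2\lambda)+\lambda^{d\eta}\sum_{m\leq2\lambda}m^{-\alpha}\Big)\lesssim\lambda^\eps\big(\lambda^{-\eta/3}+\lambda^{d\eta-\alpha}\big).$$
It suffices to take $\eta=\alpha/(2d)$.\qed

\section{The cases $d=2$ and $d=3$}\label{s:low}

We keep the reductions of paragraph~\ref{ss:finite-type}.

\subsection{Proof of Theorem~\ref{t:individual}(ii) for $d=3$}

Fix a small $\eta>0$. By~\eqref{e:slice}, $\rho_\lambda(n)\lesssim\lambda^\eps$. So the pairs with $|k-l|\leq\lambda^{1-\eta}$ contribute $O(\lambda^{1-\eta+\eps})$ to the sum in~\eqref{e:identity}. We call the other pairs \emph{far}.

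Put $\vartheta=\lambda^{-1/2+\eta}$. For $\xi\neq0$, let $G(\xi)$ be the $\sigma$-measure of the set of points whose normal line makes an angle at most $\vartheta$ with $\xi$. Write $\Sigma$ locally as the graph of a function $\phi$. By the finite type condition, some component of $\nabla\phi$ has a nonvanishing directional derivative of positive order. The one-dimensional sublevel set estimate then gives $G\lesssim\vartheta^\beta$, for some $\beta=\beta(\Sigma)>0$.

Now let $|\xi|\geq\lambda^{1-\eta}$. Cut off smoothly at scale $\vartheta$ around the points whose normal is parallel to $\xi$. On the remaining part of $\Sigma$, each integration by parts gains a factor $(|\xi|\vartheta^2)^{-1}\leq\lambda^{-\eta}$. Hence, for far pairs,
$$w(k-l)\lesssim G(k-l)^2+\lambda^{-10}.$$

Cut $\IR^3$ into cubes $Q$ of side $\lambda^{1/2}$, and put $n_Q=\#(\cE_\lambda\cap Q)$. By~\eqref{e:pairs}, $\sum_Qn_Q^2\lesssim\lambda^{1+\eps}$. Let $G_{Q,Q'}$ be the maximum of $G(k-l)$ over the far pairs in $Q\times Q'$, or $0$ if there is none.

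Fix $Q$ and $k_0\in\cE_\lambda\cap Q$. Suppose that $(k,l)\in Q\times Q'$ is a far pair and that $x\in\Sigma$ is counted in $G(k-l)$. The point $l$ is the mirror image of $k$ in the plane $(k-l)^\perp$. So it lies within $O(\lambda\vartheta)$ of the mirror image of $k_0$ in the linear plane parallel to $T_x\Sigma$. Each $x$ is therefore counted for only $O(\lambda^{3\eta})$ cubes $Q'$, and $\sum_{Q'}G_{Q,Q'}\lesssim\lambda^{3\eta}$. By Schur's test,
$$\sum_{\text{far pairs}}G(k-l)^2\leq\sum_{Q,Q'}G_{Q,Q'}^2\,n_Qn_{Q'}\lesssim\vartheta^\beta\lambda^{1+3\eta+\eps}.$$
For small $\eta$, this is at most a power of $\lambda$ with exponent less than $1$. We conclude by~\eqref{e:rd}.\qed

\subsection{Proof of Theorem~\ref{t:individual}(ii) for $d=2$}

Here $\rho_\lambda(n)\leq2$ for $n\neq0$. So the pairs with $|k-l|\leq R$ contribute $O(R)$ to the sum in~\eqref{e:identity}. As in~\cite{BoRu12}, we use Jarn\'ik's theorem that an arc of length $c\lambda^{1/3}$ contains at most two lattice points. Thus
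$$r_2(\lambda)\,v\lesssim R+r_2(\lambda)R^{-\alpha}+r_2(\lambda)^2\lambda^{-\alpha/3}.$$
Take $R=r_2(\lambda)^{1/2}$, and recall that $r_2(\lambda)\lesssim\lambda^\eps$.\qed

\subsection{A counterexample in dimension $2$}\label{ss:liouville}

We show that condition (a) alone does not give equidistribution on large eigenspaces of $\IT^2$. Identify $\IZ^2$ with $\IZ[i]$. By Hecke's theorem, the Gaussian primes of large prime norm have dense directions. By Baire's theorem, there are then a unit vector $\theta$ of irrational slope and Gaussian primes $p_j$, of prime norm greater than $5$, such that $5^j|p_j\wedge\theta|\to0$.

Let $\Sigma$ be a smooth closed convex curve whose only flat piece is a segment orthogonal to $\theta$. It satisfies (a). Let $a\geq0$ be such that $a\sigma$ is nonzero and carried by this segment.

For $\lambda^2=5^j|p_j|^2$, we have $r_2(\lambda)=8(j+1)$. Half of the points of $\cE_\lambda$ are of the form $k=p_j\beta$ with $|\beta|^2=5^j$. The point $l=-p_j\bar\beta$ also belongs to $\cE_\lambda$, and $k-l=2\operatorname{Re}(\beta)p_j$ is nonzero for all but at most two values of $\beta$. Since $(k-l)\wedge\theta\to0$ uniformly in $\beta$, we have $w(k-l)\to(\int a\,d\sigma)^2$. By~\eqref{e:identity}, along these eigenvalues,
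$$\liminf_{j\to\infty}v(a\sigma,\lambda)\geq\frac12\Big(\int a\,d\sigma\Big)^2>0.$$

\end{document}
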